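\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Hunt's Hypothesis (H) for Sums of L\'evy Processes: A Proof by Counting Visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\quad Hu and Sun proved that Hunt's hypothesis (H)
passes from a L\'evy process $X_1$ to an independent sum $X_1+X_2$ when the
energies and exponents are suitably comparable. Their proof rests on a Fourier
criterion for (H) that comes from the theory of regular potentials. We give a
direct proof, which needs neither the criterion nor that theory. It combines
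Egorov's theorem with a Cauchy--Schwarz inequality involving the mean number of
visits to a compact set. We also give short proofs of the other four theorems
of their paper.

\section{Introduction}

A Markov process satisfies Hunt's hypothesis (H) if all its semipolar sets are
polar. For L\'evy processes, the classical sufficient conditions are those of
Kanda \cite{Ka76}, Forst \cite{F75} and Rao \cite{R77,R88}. Getoor expected (H)
to fail only in exceptional cases such as uniform motion. Sun has recently found
driftless subordinators that fail (H) \cite{S26a}, and two independent
subordinators that satisfy (H) while their sum does not \cite{S26b}. A theorem
on sums therefore needs further hypotheses. The principal theorem of this kind
is due to Hu and Sun \cite[Theorem 4.1]{HS18}. It is restated as Theorem
\ref{main} below, and our aim is to simplify its proof.

Let $X$ be a L\'evy process on $\R^n$. Its exponent $\psi$, also written
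$(a,Q,\mu)$, is given by $E[e^{i\langle z,X_t\rangle}]=e^{-t\psi(z)}$ and
$$
\psi(z)=i\langle a,z\rangle+\frac12\langle z,Qz\rangle
+\int\left(1-e^{i\langle z,x\rangle}+i\langle z,x\rangle1_{\{|x|<1\}}\right)\mu(dx).
$$
Write $P^x$ for the law of $x+X$, $U^\lambda$ for the resolvent, and $m$ for
Lebesgue measure. The process is stationary under $P^m=\int P^x\,dx$. Put
$T_D=\inf\{t>0:X_t\in D\}$. A nearly Borel set $D$ is {\it thin} if
$P^x(T_D=0)=0$ for all $x$, and {\it polar} if $P^x(T_D<\infty)=0$ for all $x$.
Subsets of such sets receive the same names. A {\it semipolar} set is a
countable union of thin sets. For a finite positive measure $\nu$, put
$\hat\nu(z)=\int e^{i\langle z,x\rangle}\nu(dx)$ and, for $\lambda\ge1$,
\begin{align*}
I_\lambda(\nu)&=\frac1{(2\pi)^n}\int\re\Big(\frac1{\lambda+\psi(z)}\Big)|\hat\nu(z)|^2dz,\\
J_\lambda(\nu)&=\frac1{(2\pi)^n}\int\frac{\lambda}{|\lambda+\psi(z)|^2}|\hat\nu(z)|^2dz.
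\end{align*}
We say that $\nu$ has {\it finite 1-energy} if $I_1(\nu)<\infty$.

The existing proof of Theorem \ref{main} is the last link of the following chain
(see the survey \cite[Section 2.1]{HS21}).
$$
\begin{array}{ccccc}
\mbox{\cite[Thm.~1.5]{R87}}&\Rightarrow&\mbox{\cite[Thm.~1]{R88}}&&\\
&&\Downarrow&&\\
\mbox{\cite[VI.4.9]{BG68}}&\Rightarrow&\mbox{\cite[Thm.~5.1]{HSZ15}}&&\\
&&\Downarrow&&\\
&&\mbox{\cite[Prop.~2.2]{HS16}}&\Rightarrow&\mbox{\cite[Thm.~4.1]{HS18}}
\end{array}
$$
The difficulty lies in the first two rows. Rao's theorem says that a measure
$\nu$ of finite 1-energy has $I_\lambda(\nu)\to0$ exactly when its potential is
regular, and the theorem of Blumenthal and Getoor links regularity to (H). The
latest treatment we know, \cite[Proposition 2.1]{S26a}, uses the same two
theorems.

We use no result in this chain, and regular potentials do not appear. Our
starting point is the inequality
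$$
\nu(K)^2\le2\kappa(K)I_\lambda(\nu),
$$
where $\kappa(K)$ is the mean number of visits to the compact set $K$ per unit
time. Besides the strong Markov property and quasi-left continuity, we take from
potential theory only the following textbook facts. None of them concerns (H) or
energy.

\medskip
(F1) A nearly Borel set that is not polar has a compact subset that is not polar
\cite[Section I.10]{BG68}.

\medskip
(F2) A 1-excessive function $h$ is nearly Borel, satisfies
$E^x[e^{-T}h(X_T)]\le h(x)$ for stopping times $T$, and satisfies
$(\lambda-1)U^\lambda h\uparrow h$ as $\lambda\uparrow\infty$. If $D$ is nearly
Borel, then $w_D(x):=E^x[e^{-T_D}]$ is 1-excessive and
$\{x\in D:P^x(T_D=0)<1\}$ is semipolar \cite[Sections II.2, II.3]{BG68}.

\medskip
(F3) Let $\hat X=-X$ be the dual process. If $X$ has resolvent densities with
respect to $m$, they have versions $u^\lambda(x,y)$ that are $\lambda$-excessive
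in $x$ and satisfy the resolvent equation everywhere. For compact $K$ and all
$x,y$, these versions also satisfy Hunt's switching identity
\cite[VI.1.4, VI.1.16]{BG68}:
\begin{equation}\label{switch}
E^x[e^{-\lambda T_K}u^\lambda(X_{T_K},y)]
=\hat E^y[e^{-\lambda T_K}u^\lambda(x,\hat X_{T_K})].
\end{equation}
We then write $U^\lambda\nu(x)=\int u^\lambda(x,y)\nu(dy)$.

\medskip
The ingredients of our argument have clear antecedents. Kanda \cite{Ka76,Ka78}
detected semipolar sets through the boundedness of their $\lambda$-capacities.
Lemma \ref{count} is a counting form of the energy--capacity inequalities of
\cite{Ka76,Ha79,R87}, proved by the usual second moment method. Proposition
\ref{holds} is close to Kanda \cite[Lemma 2.6]{Ka91}, as quoted in
\cite[Section 6.1]{S26a}. Its proof joins two known devices: the use of Egorov's
theorem to cut a measure into pieces of Kato class, and the derivation of the
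maximum principle from (H) \cite{BG70}. The passage from $I_\lambda$ to
$J_\lambda$ comes from \cite{R88,HS16}, and the idea of comparing $J_\lambda$
for two processes comes from \cite{HS18}. What shortens the proof is that a
failure of (H) is detected by {\it every} nonzero piece of one explicit measure,
so that it is enough to control a single piece.

Section 2 contains the proof of the main theorem. Section 3 treats the two
theorems of \cite{HS18} on sums without resolvent densities, and Section 4
treats its two theorems on the line.

\section{(H) for sums when resolvent densities exist}

\subsection{Main result}

\begin{thm}\label{main} {\rm(\cite[Theorem 4.1]{HS18})}
Consider independent L\'evy processes $X_1,X_2$ on $\R^n$, with exponents
$\psi_1,\psi_2$, whose sum has resolvent densities. The sum satisfies (H) under
the following three conditions.

(i) Resolvent densities exist for $X_1$, and (H) holds for $X_1$.

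(ii) For finite measures, finite 1-energy for $X_1+X_2$ implies finite 1-energy
for $X_1$.

(iii) $|\im\psi_2|\le c(1+\re\psi_1+\re\psi_2)$ for some constant $c>0$.
\end{thm}

\subsection{Proof of Theorem \ref{main}}

We first work with a single L\'evy process $X$. Let $\rho_\varepsilon$ be the
uniform probability density on $\{|x|\le\varepsilon\}$, and write
$(f,g)=\int fg\,dx$. Since $|\hat\rho_\varepsilon|\le1$ and
$\hat\rho_\varepsilon\to1$ as $\varepsilon\downarrow0$, Plancherel's theorem and
Fatou's lemma give
\begin{equation}\label{moll}
I_\lambda(\nu)=\sup_{\varepsilon>0}
\big(\nu*\rho_\varepsilon,\,U^\lambda(\nu*\rho_\varepsilon)\big).
\end{equation}
Thus $I_\lambda(\nu)$ increases with $\nu$ and decreases with $\lambda$. If
$I_1(\nu)<\infty$, dominated convergence gives
\begin{equation}\label{IJ}
I_\lambda(\nu)-J_\lambda(\nu)
=\frac1{(2\pi)^n}\int\frac{\re\psi}{|\lambda+\psi|^2}|\hat\nu|^2dz\to0
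\quad\mbox{as }\lambda\to\infty.
\end{equation}

\begin{lem}\label{hit}
For compact $K$, the measure
$\sigma_K=E^m[e^{-T_K};X_{T_K}\in\cdot\,]$ is carried by $K$, is finite, and has
finite 1-energy.
\end{lem}
{\bf Proof.} The first claim follows from right continuity. For Borel
$\varphi\ge0$, the strong Markov property and stationarity give
$$
\int U^1\varphi\,d\sigma_K=E^m\int_{T_K}^\infty e^{-t}\varphi(X_t)dt
\le\int\varphi\,dx.
$$
For $\varphi(x)=e^{-|x|}$, the function $U^1\varphi$ is continuous and strictly
positive, so $\sigma_K(K)<\infty$. For $f=\sigma_K*\rho_\varepsilon$ and
$\varphi=f*\rho_\varepsilon$, the inequality reads $(f,U^1f)\le\sigma_K(K)$. Now
apply (\ref{moll}).\eop

For compact $K$, let $N_t$ be the number of $s\in(0,t]$ with $X_s\in K$. It is
measurable, being the increasing limit of the number of dyadic subintervals of
$(0,t]$ that contain a visit. Put
$$
\kappa(K)=E^m[N_1].
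$$
By stationarity, the nondecreasing function $t\mapsto E^m[N_t]$ is additive.
Hence $E^m[N_t]=\kappa(K)t$ for $t>0$.

\begin{lem}\label{count}
If $K$ is compact, $\kappa(K)<\infty$, and $\nu$ has finite 1-energy, then
\begin{equation}\label{key}
\nu(K)^2\le2\kappa(K)I_\lambda(\nu),\qquad\lambda\ge1.
\end{equation}
In particular, a measure of finite 1-energy charges no polar set.
\end{lem}
{\bf Proof.} Let $\zeta$ be an independent exponential time of rate $\lambda$.
Put $f=(1_K\nu)*\rho_\varepsilon$ and $Z=\int_0^\zeta f(X_t)dt$. By stationarity
and (\ref{moll}),
$$
E^m[Z]=\frac{\nu(K)}\lambda,\qquad
E^m[Z^2]=\frac2\lambda(f,U^\lambda f)\le\frac2\lambda I_\lambda(\nu).
$$
Let $K_\varepsilon$ be the closed $\varepsilon$-neighbourhood of $K$. Since
$Z=0$ unless $T_{K_\varepsilon}<\zeta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\nu(K)^2\le2\lambda I_\lambda(\nu)\,E^m[e^{-\lambda T_{K_\varepsilon}}].
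\end{equation}
As $N_1<\infty$ almost everywhere, $m(K)=E^m\int_0^11_K(X_t)dt=0$. For
$x\notin K$, quasi-left continuity gives $T_{K_\varepsilon}\uparrow T_K$
$P^x$-a.s.\ as $\varepsilon\downarrow0$. The expectation in (\ref{cs}) is finite
by Lemma \ref{hit}, so it decreases to
$$
E^m[e^{-\lambda T_K}]=P^m(T_K<\zeta)\le E^m[N_\zeta]=\kappa(K)/\lambda.
$$
This proves (\ref{key}). A compact polar set has $\kappa=0$, so the last
assertion follows by inner regularity.\eop

The next two propositions will be applied to $X_1+X_2$ and to $X_1$,
respectively.

\begin{pro}\label{fails}
If $X$ has resolvent densities and fails (H), there is a finite measure
$\sigma\ne0$ of finite 1-energy such that
$\liminf_{\lambda\to\infty}J_\lambda(\nu)>0$ for every nonzero measure
$\nu\le\sigma$.
\end{pro}
{\bf Proof.} Some thin nearly Borel set $D$ is not polar. Since $w_D<1$
everywhere, $D\cap\{w_D\le1-\delta\}$ is not polar for some $\delta\in(0,1)$. By
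(F1) it contains a nonpolar compact set $K$, and $w_K\le w_D\le1-\delta$ on $K$.
Take $\sigma=\sigma_K$. Its mass $\int w_K\,dx$ is positive. Otherwise the
existence of densities would give $U^\lambda w_K\equiv0$, and then $w_K\equiv0$
by (F2).

Let $T_1=T_K$ and $T_{j+1}=\inf\{t>T_j:X_t\in K\}$. Since $X_{T_j}\in K$ when
$T_j<\infty$, the strong Markov property gives
$E^m[e^{-T_j}]\le(1-\delta)^{j-1}\sigma(K)$. Thus $T_j\to\infty$ almost
everywhere, so every visit to $K$ at a positive time occurs at some $T_j$.
Therefore
$$
\kappa(K)\le\sum_{j\ge1}E^m[e^{1-T_j}]\le e\,\sigma(K)/\delta<\infty.
$$
A nonzero $\nu\le\sigma$ has finite 1-energy and $\nu(K)>0$. By (\ref{key}),
$\inf_{\lambda\ge1}I_\lambda(\nu)>0$, and (\ref{IJ}) finishes the proof.\eop

\begin{pro}\label{holds}
If $X$ has resolvent densities and satisfies (H), then for every finite measure
$\sigma\ne0$ of finite 1-energy there is a nonzero measure $\nu\le\sigma$ with
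$J_\lambda(\nu)\to0$ as $\lambda\to\infty$.
\end{pro}
{\bf Proof.} The function $h=U^1\sigma$ is 1-excessive and $m$-integrable. If
$F\subset\{h=\infty\}$ is compact, the inequality
$E^x[e^{-T_F}h(X_{T_F})]\le h(x)$ shows that $P^m(T_F<\infty)=0$. Then
$\kappa(F)=0$, and $\sigma(F)=0$ by (\ref{key}). Hence $h<\infty$
$\sigma$-a.e., and (F2) gives
$$
U^\lambda\sigma=h-(\lambda-1)U^\lambda h\downarrow0\qquad\sigma\mbox{-a.e.}
$$
By Egorov's theorem, the convergence is uniform on some compact set $K$ with
$\sigma(K)>0$. Put $\nu=1_K\sigma$ and $s_\lambda=\sup_KU^\lambda\sigma$, so
that $s_\lambda\to0$.

The dual process $\hat X=-X$ satisfies (H), by reflection. Its exponent is
$\bar\psi$, so it has the same energies as $X$. Applying (F2) and Lemma
\ref{count} to $\hat X$, we get $\hat P^y(T_K=0)=1$ for $\nu$-a.e.\ $y$. For
such $y$ the right side of (\ref{switch}) is $u^\lambda(x,y)$. Integration
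against $\nu$ gives
$$
U^\lambda\nu(x)=E^x[e^{-\lambda T_K}U^\lambda\nu(X_{T_K})]\le s_\lambda,
\qquad x\in\R^n.
$$
The Fourier transform of $U^\lambda\nu$ is $\hat\nu/(\lambda+\bar\psi)$. By
Plancherel's theorem,
$$
J_\lambda(\nu)=\lambda\int(U^\lambda\nu)^2dx
\le s_\lambda\,\lambda\int U^\lambda\nu\,dx=s_\lambda\,\nu(K),
$$
which tends to zero.\eop

\noindent{\bf Proof of Theorem \ref{main}.} Put $X=X_1+X_2$ and
$\psi=\psi_1+\psi_2$. By (iii),
$|\psi_2|\le(1+c)(1+\re\psi)\le(1+c)|\lambda+\psi|$ for $\lambda\ge1$. Hence
$|\lambda+\psi_1|\le(2+c)|\lambda+\psi|$. With superscripts indicating the
process, this gives
\begin{equation}\label{comp}
J^X_\lambda(\nu)\le(2+c)^2J^{X_1}_\lambda(\nu)
\end{equation}
for every finite measure $\nu$. Suppose that $X$ fails (H), and take $\sigma$
from Proposition \ref{fails}. By (ii), $\sigma$ has finite 1-energy for $X_1$.
By (i) and Proposition \ref{holds}, $J^{X_1}_\lambda(\nu)\to0$ for some nonzero
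$\nu\le\sigma$. Then $J^X_\lambda(\nu)\to0$ by (\ref{comp}), contrary to the
choice of $\sigma$.\eop

\subsection{An example}

\begin{exa}\rm
Let $X_t=t$ on $\R$ and $K=\{0\}$. Then $\kappa(K)=1$, $\sigma_K$ is the unit
mass at $0$, and $I_\lambda(\sigma_K)=J_\lambda(\sigma_K)=1/2$ for all
$\lambda$. This is the simplest instance of Proposition \ref{fails}. It also
shows that the constant $2$ in (\ref{key}) is sharp.
\end{exa}

\section{(H) for sums without resolvent densities}

\subsection{Main results}

Given an exponent $(a,Q,\mu)$, put $V=\sqrt Q\,\R^n$. Condition (S) of
\cite{HS12,HS18} requires that
$$
\mu(\R^n\setminus V)<\infty\quad\mbox{and}\quad
a+\int_{\R^n\setminus V}x1_{\{|x|<1\}}\mu(dx)\in V.
$$
In both theorems below, $X_1$ and $X_2$ are independent L\'evy processes on
$\R^n$.

\begin{thm}\label{cp} {\rm(\cite[Theorem 3.1]{HS18})}
When $X_2$ is compound Poisson, (H) for $X_1$ implies (H) for $X_1+X_2$.
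\end{thm}

\begin{thm}\label{S} {\rm(\cite[Theorem 3.2]{HS18})}
Condition (S) for each of $X_1$ and $X_2$ implies (H) for $X_1+X_2$.
\end{thm}

\subsection{Proofs}

By (F1), a process satisfies (H) as soon as its thin compact sets are polar. The
first proof below avoids the passage through $\R^{2n}$ made in \cite{HS18}. For
its opening step, compare \cite[Theorem 2.1]{HSZ15}.

\medskip
\noindent{\bf Proof of Theorem \ref{cp}.} Let $K$ be compact and thin for
$X_1+X_2$. This process agrees with $X_1$ until the first jump of $X_2$. Hence
$K$ is thin for $X_1$, and so polar for $X_1$. Let $S_0=0,S_1,S_2,\dots$ be the
successive positions of $X_2$. If $x+X_1+X_2$ visits $K$ at a positive time,
then so does $x+S_j+X_1$ for some $j$. Each of these countably many events has
probability zero, because $S_j$ is independent of $X_1$.\eop

\noindent{\bf Proof of Theorem \ref{S}.} Let $Q_j$ be the Gaussian matrix of
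$X_j$, and put $V_j=\sqrt{Q_j}\,\R^n$. Condition (S) says that removing from
$X_j$ its jumps outside $V_j$, which arrive at a finite rate, leaves a process
$Y_j$ with values in $V_j$. By Theorem \ref{cp}, it suffices to prove (H) for
$Y=Y_1+Y_2$. This process takes values in $V=V_1+V_2$. We may assume
$V\ne\{0\}$, since a constant process has no nonempty thin set.

If $\langle z,(Q_1+Q_2)z\rangle=0$, then $z$ is orthogonal to both $V_1$ and
$V_2$. Thus $Q_1+Q_2$ is positive definite on $V$, and the exponent $\psi$ of
$Y$ satisfies $\re\psi(z)\ge c|z|^2$ on $V$ for some $c>0$. So $Y$, regarded as
a process on $V$, has transition densities. Since $|\psi(z)|=O(1+|z|^2)$, there
is a constant $C$ such that, on $V$,
$$
\frac\lambda{|\lambda+\psi|^2}\le\frac1{|1+\psi|}
\le C\re\Big(\frac1{1+\psi}\Big),\qquad\lambda\ge1.
$$
By dominated convergence, $J_\lambda(\sigma)\to0$ for every $\sigma$ of finite
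1-energy on $V$. Proposition \ref{fails} gives (H) on $V$. (This step is a case
of the Kanda--Forst theorem.)

Finally, let $K\subset\R^n$ be compact and thin for $Y$. For each $x$, the set
$(K-x)\cap V$ is thin in $V$, hence polar in $V$. Therefore $K$ is polar.\eop

\section{(H) for L\'evy processes on the line}

\subsection{Main results}

In this section $X$ is a real L\'evy process with exponent $\psi=(a,Q,\mu)$. For
Borel $B\subset(0,\infty)$, put $\mu_+(B)=\mu(B)$ and $\bar\mu_-(B)=\mu(-B)$.

\begin{thm}\label{side} {\rm(\cite[Theorem 2.2]{HS18})}
Let $\int(1\wedge x)\mu_+(dx)=\infty$ and $\bar\mu_-\le k\mu_++\eta$, where
$0\le k<1$ and the measure $\eta$ satisfies
$\int_{(0,\delta)}x\,\eta(dx)<\infty$ for some $\delta\in(0,1)$. Then (H) holds.
\end{thm}

\begin{thm}\label{log} {\rm(\cite[Theorem 2.3]{HS18})}
Hypothesis (H) holds whenever
$$
\liminf_{\varepsilon\downarrow0}\frac{|\log\varepsilon|}{\varepsilon}
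\int_{-\varepsilon}^\varepsilon x^2\mu(dx)>0.
$$
\end{thm}

\subsection{Proofs}

In \cite{HS18}, Theorem \ref{side} is derived from the results of Kesten
\cite{Ke69} and Bretagnolle \cite{Br71} on hitting points, and Theorem \ref{log}
from \cite[Theorems 4.3 and 5.1]{HSZ15}. We obtain both from the next
proposition. The averaging over $\lambda$ in its proof is Rao's device
\cite{R88}, and the estimate for large $|\psi(z)|/|z|$ follows \cite{HS18}.

\begin{pro}\label{line}
Assume that for every $M>0$ there are $c,r>0$ such that
\begin{equation}\label{cond}
\re\psi(z)\ge\frac{c|z|}{\log|z|}\quad\mbox{on}\quad
G=\{z:|z|>r,\ |\psi(z)|\le M|z|\}.
\end{equation}
Then (H) holds.
\end{pro}
{\bf Proof.} Taking $M=1$, we see that $1/(\lambda+\psi(z))$ is
$O(\log|z|/|z|)$ at infinity, and so is square integrable. Hence $X$ has
resolvent densities. Suppose that (H) fails. After normalization, Proposition
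\ref{fails} gives a probability measure $\sigma$ of finite 1-energy and a number
$M>0$ with $\liminf_{\lambda\to\infty}J_\lambda(\sigma)>1/(2M)$. Take $c,r,G$ as
in (\ref{cond}), with $r\ge e^2$ so large that $|\psi|\ge1$ on $G$.

Note that $|\lambda+\psi|^2\ge\lambda^2+|\psi|^2$. The set $\{|z|\le r\}$
contributes $O(1/\lambda)$ to $J_\lambda(\sigma)$, and the set
$\{|\psi(z)|>M|z|\}$ contributes at most
$$
\frac1{2\pi}\int_{\R}\frac{\lambda\,dz}{\lambda^2+M^2z^2}=\frac1{2M}.
$$
So the contribution of $G$ stays away from zero for large $\lambda$. Integrating
it against $d\lambda/(\lambda\log\lambda)$ gives
\begin{equation}\label{div}
\int_G|\hat\sigma(z)|^2\int_e^\infty
\frac{d\lambda}{(\lambda^2+|\psi(z)|^2)\log\lambda}\,dz=\infty.
\end{equation}
For $z\in G$, split the inner integral at $\lambda=\sqrt{|z|}$. It is at most
$$
\frac{\sqrt{|z|}}{|\psi|^2}+\frac{\pi}{|\psi|\log|z|}
\le\frac{(1+\pi M)|z|}{|\psi|^2\log|z|}
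\le\frac{4(1+\pi M)}c\re\Big(\frac1{1+\psi}\Big).
$$
The first step uses $\log|z|\le\sqrt{|z|}$ and $|\psi|\le M|z|$. The second uses
(\ref{cond}) and $|1+\psi|\le2|\psi|$. Thus (\ref{div}) contradicts
$I_1(\sigma)<\infty$.\eop

\noindent{\bf Proof of Theorem \ref{side}.} For $x,z>0$, put
$g_z(x)=x-z^{-1}\sin(zx)$. Then $0\le g_z(x)\le2x$, and $g_z(x)\to x$ as
$z\to\infty$. For $z\ge1$, the L\'evy--Khintchine formula gives
$$
\frac{\im\psi(z)}z
=\int_{(0,\delta)}g_z\,d\mu_+-\int_{(0,\delta)}g_z\,d\bar\mu_-+O(1)
\ge(1-k)\int_{(0,\delta)}g_z\,d\mu_+-O(1).
$$
By Fatou's lemma, the right side tends to infinity. Since
$\psi(-z)=\overline{\psi(z)}$, for each $M$ the set $G$ in (\ref{cond}) is empty
when $r$ is large. Proposition \ref{line} applies.\eop

\noindent{\bf Proof of Theorem \ref{log}.} We have $1-\cos u\ge u^2/4$ on
$[-1,1]$. Hence, for some $c>0$ and all large $|z|$,
$$
\re\psi(z)\ge\frac{z^2}4\int_{-1/|z|}^{1/|z|}x^2\mu(dx)\ge\frac{c|z|}{\log|z|}.
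$$
Proposition \ref{line} applies again.\eop

\end{document}
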